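# A short proof of the Gaussian law for elliptic Dedekind sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordignon and Minelli proved that Sczech's elliptic Dedekind sums have a Gaussian limiting distribution. We give a short proof that uses no continued fractions, transfer operators, spectral theory or contour integration. We write down an approximate eigenfunction of the hyperbolic Laplacian and solve the ordinary differential equation satisfied by its horizontal average. The argument also gives the variance in closed form and the exact order of the error term.

## 1. Introduction

Let $K=\mathbb Q(\sqrt{-D})$ have class number one, with $D$ squarefree and $D\ne1,3$. Let $\mathcal O$ be its ring of integers and $d_K$ its discriminant. For a lattice $\Lambda\subset\mathbb C$ with multiplier ring $\mathcal O$, and for coprime $a,c\in\mathcal O$ with $c\neq0$, put

$$E_k(z)=\sum_{\substack{w\in\Lambda\\ w+z\ne0}}(w+z)^{-k}|w+z|^{-s}\Big|_{s=0},\qquad \mathfrak D(a,c)=\frac1c\sum_{r\in\Lambda/c\Lambda}E_1\Big(\frac{ar}c\Big)E_1\Big(\frac rc\Big).$$

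One has $E_2(0)\neq0$, and the normalized sum

$$\tilde{\mathfrak D}(a/c)=\frac{\mathfrak D(a,c)}{i\sqrt D\,E_2(0)}$$

is a real-valued function on $K/\mathcal O$ (see [S], [I2]).

Let $I_D$ be the closed Voronoi cell of $\mathcal O$ about $0$. Let $\mathbb P_X$ be the uniform probability measure on the fractions $a/c\in I_D$ with $0<|c|^2<X$. Write $\Phi$ for the standard normal distribution function.

**Theorem.** *Let $\kappa_D=2\pi\big/\sqrt{D\,|d_K|\,\zeta_K(2)}$. For all large $X$,*

$$\sup_{v\in\mathbb R}\left|\,\mathbb P_X\left(\frac{\tilde{\mathfrak D}}{\kappa_D\sqrt{\log X\log\log X}}<v\right)-\Phi(v)\right|\ \asymp\ \frac{\log\log\log X}{\log\log X}.$$

All implied constants in this paper depend only on $K$.

### Previous results

Vardi [V] proved a Cauchy limit law for the classical Dedekind sums. Bordignon and Minelli [BM] proved the Gaussian law above for $D\in\{2,7,11\}$, with an unspecified $\kappa_D>0$ and error $O_\epsilon((\log\log X)^{-1+\epsilon})$. From it they deduced a conjecture of Ito [I2].

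Theirs is the only proof I know. It follows the dynamical method of Bettin and Drappeau [BD] and builds on the analysis of complex continued fractions by Kim, Lee and Lim [KLL]. It needs a Markov partition, perturbation theory for transfer operators, a Dolgopyat estimate, the meromorphic continuation of a Dirichlet series, and a study of an invariant density defined by fractal sets. Recent analogues for Fuchsian groups [BDL] also use the dynamical method.

### What is new

The main contribution is the proof, which needs none of this machinery. It also:

- evaluates $\kappa_D$;
- improves the error term and shows that the new one is optimal;
- covers the non-Euclidean cases $D=19,43,67,163$.

### Inputs

Besides textbook analysis and algebraic number theory, we use three classical results. Put $S=\frac{\sqrt D}2\tilde{\mathfrak D}$ and $\Gamma=\mathrm{PSL}_2(\mathcal O)$.

**(A) Sczech's homomorphism** ([S]; see also [KW]). The following map $\varphi:\Gamma\to\mathbb R$ is a homomorphism:

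$$\varphi\begin{pmatrix}a&b\\c&d\end{pmatrix}=\operatorname{Im}\frac{a+d}c-S\Big(\frac ac\Big)\quad(c\ne0),\qquad \varphi\begin{pmatrix}1&b\\0&1\end{pmatrix}=\operatorname{Im}b.$$

**(B) The Bianchi orbifold** ([EGM, Chapters 7–8]). The quotient $M=\Gamma\backslash\mathbb H^3$ has one cusp, and $\operatorname{vol}M=|d_K|^{3/2}\zeta_K(2)/(4\pi^2)$.

**(C) Esseen's inequality** ([Fe, §XVI.3]). If a real random variable $Z$ has characteristic function $\chi$, then for every $U>0$,

$$\sup_v|\mathbb P(Z<v)-\Phi(v)|\ll\frac1U+\int_0^U|\chi(\theta)-e^{-\theta^2/2}|\,\frac{d\theta}\theta.$$

### Credit for ideas

Twisting the Laplacian by a character $e^{it\varphi}$ is a standard approach to such problems; see [E], [V], [PR], [C]. Those works study the true lowest eigenvalue, whereas we need only an explicit approximate eigenfunction. The normalization $\sqrt{T\log T}$ appears in Franchi's theorem [Fr] on windings of geodesics in cusped hyperbolic 3-manifolds.

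Up to normalization, the functions $H$ and $g$ of §3 are Ito's harmonic function [I1] and the function in Kronecker's limit formula [EGM, Chapter 8]. We construct both directly. Thickening Farey points inside a horosphere is a device used by Marklof [M].

## 2. The height function

Write points of $\mathbb H^3$ as $w=(z,y)$, with $z=x_1+ix_2$ and $y>0$. Gradients, their norms and their inner products are hyperbolic. In the standard orthonormal frame,

$$\nabla=(y\partial_1,y\partial_2,y\partial_y),\qquad \Delta=y^2(\partial_1^2+\partial_2^2)+(y\partial_y)^2-2y\partial_y .$$

The torus $\mathbb T=\mathbb C/\mathcal O$ has area $|\mathbb T|=\frac12\sqrt{|d_K|}$. We write $dz$ for its Haar *probability* measure. Put

$$\sigma^2=\frac{|\mathbb T|}{2\operatorname{vol}M}=\frac{\pi^2}{|d_K|\zeta_K(2)},\qquad\text{so that}\qquad\kappa_D=\frac{2\sigma}{\sqrt D}.$$

If $\gamma\in\Gamma$ has bottom row $(c,d)$, then

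$$y(\gamma w)=\frac{y}{|cz+d|^2+|c|^2y^2}.\tag{1}$$

Define the $\Gamma$-invariant height

$$Y(w)=\max\Big(1,\ \max_{\gamma\in\Gamma}y(\gamma w)\Big).$$

By (1), $Y=y$ when $y\ge1$, and $Y\le1/y$ when $y\le1$. The function $\log Y$ is $1$-Lipschitz, because $\log y$ is. The units of $\mathcal O$ are $\pm1$, so by (B), $M$ is the union of a compact set and the cusp $\mathbb T\times(1,\infty)$.

**Lemma 1.** *For $0<y\le1$ and $R\ge1$, with $Y=Y(z,y)$,*

$$\int_{\mathbb T}Y\,dz\ll1,\qquad\int_{\mathbb T}Y^2\,dz\ll1+\log\frac1y,\qquad\int_{\mathbb T}Y^3\,\mathbf 1_{Y\le R}\,dz\ll R.$$

*Proof.* Suppose that $Y(z,y)>h\ge1$. By (1), there is $c\ne0$ with $|c|^2<1/(hy)$ such that $cz$ lies within $\sqrt{y/h}$ of $\mathcal O$. There are $O(1/(hy))$ possible $c$. Each accounts for a set of measure $O(y/h)$, since $z\mapsto cz$ preserves $dz$. Hence $\{z:Y>h\}$ has measure $O(h^{-2})$, and it is empty for $h\ge1/y$. Integrating over $h$ gives all three bounds. ∎

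## 3. Two potentials

**Lemma 2.** *There are smooth real functions $H$ and $g\ge1$ on $\mathbb H^3$ such that*

$$H(\gamma w)=H(w)+\varphi(\gamma),\qquad g(\gamma w)=g(w),\qquad\Delta H=0,\qquad\Delta g=4\sigma^2 .$$

*They satisfy $H=\operatorname{Im}z+O(1)$ for $y\ge1$, and everywhere*

$$g\asymp Y^2,\qquad|\nabla H|^2=Y^2+O(Y),\qquad\frac{|\nabla g|^2}{4g}=Y^2+O(Y),\qquad\nabla H\cdot\nabla g\ll Y^2.\tag{2}$$

*Proof.* We prescribe both functions in the cusp and then correct them, using the following standard fact.

> If $f\in C_c^\infty(M)$ is real and $\int_Mf=0$, then $f=\Delta v$ for a smooth real function $v$ on $M$ with $v$ and $|\nabla v|$ bounded.

To prove it, consider the functions $\phi$ on $M$ with finite energy $\|\nabla\phi\|_2^2$, modulo constants. By the Poincaré inequality on the compact connected sets $\{Y\le h\}$, $h\geq 2$, they form a Hilbert space on which $\phi\mapsto\int f\phi$ is bounded. The Riesz representation theorem gives a finite-energy solution of $\Delta v=f$, which is smooth by elliptic regularity.

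High in the cusp, $v$ is harmonic. There its constant Fourier coefficient is a combination of $1$ and $y^2$. Its coefficient at a frequency $\xi\ne0$ is a combination of the Bessel solutions $yK_1(|\xi|y)$ and $yI_1(|\xi|y)$. Finite energy excludes $y^2$ and $yI_1$. So $v$ is a constant plus a function that decays exponentially together with its gradient. This proves the fact.

Now fix a smooth function $\eta(y)$ equal to $0$ for $y\le2$ and to $1$ for $y\ge3$.

*Construction of $g$.* Let $g_0$ be the function on $M$ equal to $\eta(y)(y^2-2\sigma^2\log y)$ in the cusp and to $0$ elsewhere. Since $\Delta y^2=0$ and $\Delta\log y=-2$, the function $f=\Delta g_0-4\sigma^2$ has compact support. By the divergence theorem,

$$\int_M\Delta g_0=\lim_{y\to\infty}|\mathbb T|\,y^{-1}\partial_yg_0=2|\mathbb T|=4\sigma^2\operatorname{vol}M .$$

So $\int_M f=0$. Take $g=g_0-v+C$, with $v$ as above and $C$ a large constant.

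*Construction of $H$.* Choose a smooth $\psi$ on $\mathbb H^3$ such that $\sum_\gamma\psi(\gamma w)=1$, the sum being locally finite. Then

$$H_1(w)=-\sum_\gamma\varphi(\gamma)\psi(\gamma w)$$

has the required transformation law. In particular $\operatorname{Im}z-H_1$ is $\mathcal O$-periodic, so $\eta(y)(\operatorname{Im}z-H_1)$ defines a function on $M$ supported in the cusp. Adding this invariant function to $H_1$ gives a function $H_0$ with the same transformation law and with $H_0=\operatorname{Im}z$ for $y\ge3$.

The function $\Delta H_0$ is invariant and has compact support in $M$. Its integral vanishes by the divergence theorem, since $\partial_yH_0=0$ for $y>3$. Take $H=H_0-v$, where $\Delta v=\Delta H_0$ as above.

For $y\ge3$ we now have

$$H=\operatorname{Im}z+O(1),\qquad\nabla H=(0,y,0)+O(1),$$

$$g=y^2+O(\log y),\qquad\nabla g=(0,0,2y^2)+O(1).$$

This gives the stated estimates for $y\geq 3$. They extend by invariance and compactness. ∎

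## 4. An approximate eigenfunction

Fix a smooth function $W:(0,\infty)\to\mathbb R$ with

$$W(r)=1+\tfrac14r\log r\quad(r\le\tfrac12),\qquad W(r)=0\quad(r\ge1).$$

For $0<t\le\frac12$, define

$$u=e^{itH}\,W(t^2g),\qquad\lambda=\sigma^2t^2\log(1/t).$$

The choice of $W$ imitates the harmonic function $e^{it\operatorname{Im}z}\,tyK_1(ty)$, because $\sqrt rK_1(\sqrt r)=1+\frac14r\log r+O(r)$. The next computation is the heart of the proof.

**Lemma 3.** *There is a constant $C$ such that, everywhere on $\mathbb H^3$,*

$$|u-e^{itH}|+|\nabla u|\ll tY,\qquad|\Delta u+2\lambda u|\ll(t^2Y+t^3Y^3)\,\mathbf 1_{Y\le C/t}.$$

*Proof.* Put $r=t^2g$, so that $\sqrt r\asymp tY$. Where $r>1$, the function $u$ vanishes and $tY\gg1$, so both claims hold. Where $r\le1$, we have $Y\le C/t$ and

$$W(r)=1+O(\sqrt r),\qquad W'(r)=\tfrac14\log r+O(1)\ll r^{-1/2},\qquad4rW''(r)=1+O(\sqrt r).$$

Together with (2), these give the first claim.

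For the second, since $\Delta H=0$, the function $e^{-itH}\Delta u$ is the sum of the following four terms:

$$\begin{aligned}
t^2W'\Delta g&=\sigma^2t^2\big(\log t^2+\log g+O(1)\big)=-2\lambda+O(t^2Y),\\
t^4W''|\nabla g|^2&=t^2\cdot4rW''\cdot\frac{|\nabla g|^2}{4g}=t^2Y^2+O(t^2Y+t^3Y^3),\\
-t^2W|\nabla H|^2&=-t^2Y^2+O(t^2Y+t^3Y^3),\\
2it^3W'\,\nabla H\cdot\nabla g&=O(t^2Y).
\end{aligned}$$

The terms $\pm t^2Y^2$ cancel. Finally, $2\lambda W=2\lambda+O(\lambda tY)=2\lambda+O(t^2Y)$. ∎

The function $F=e^{-it\operatorname{Im}z}u$ is $\mathcal O$-periodic in $z$. Since $|\nabla\operatorname{Im}z|=y\le Y$, it satisfies

$$|F|\ll1,\qquad|\nabla F|\ll tY.\tag{3}$$

Define its horizontal average

$$A(s)=\int_{\mathbb T}F(z,e^{-s})\,dz .$$

**Lemma 4.** *For $s\ge0$ we have $A'(s)\ll t$ and*

$$A(s)=e^{-\lambda s}+O\big(t+t^2\min(s,1/\lambda)\big).$$

*Proof.* The bound on $A'$ follows from (3) and Lemma 1. Also $A(0)=1+O(t)$ by Lemma 3, since $Y=1$ and $H=\operatorname{Im}z+O(1)$ at $y=1$.

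Average the identity

$$e^{-it\operatorname{Im}z}\Delta u=\Delta F+2ity^2\partial_2F-t^2y^2F$$

over $\mathbb T$ at height $y=e^{-s}\le1$. The horizontal derivatives integrate to zero, and $y\partial_y=-\partial_s$. Lemmas 3 and 1 therefore give

$$A''+2A'+2\lambda A=O(t^2).$$

Put $B=A+\frac12A'=A+O(t)$. Since $\lambda t\ll t^2$, we get

$$B'=-\lambda B+O(t^2),\qquad B(0)=1+O(t).$$

Hence $B(s)=B(0)e^{-\lambda s}+O\big(t^2\int_0^se^{-\lambda x}\,dx\big)$, which proves the lemma. ∎

## 5. From horospheres to fractions

Let $X$ be large, and put $T=\log X$ and $\ell=\log T$. Let $\mathcal F_X\subset\mathbb T$ be the set of fractions $a/c$ modulo $\mathcal O$ with $0<|c|^2<X$. Write $\mathbb E_X$ for the average over $\mathcal F_X$.

Distinct fractions satisfy $|a/c-a'/c'|\ge1/|cc'|>1/X$. So the discs of radius $1/(2X)$ about them are disjoint. Let $\rho(z)\,dz$ be the uniform probability measure on the union of these discs in $\mathbb T$.

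**Lemma 5.** *We have $\#\mathcal F_X\asymp X^2$ and $\rho\ll1$. For every smooth $f$ on $\mathbb T$,*

$$\int_{\mathbb T}f\rho\,dz-\int_{\mathbb T}f\,dz\ll\frac{T^2}X\big(\|\partial_1f\|_2+\|\partial_2f\|_2\big).$$

*Proof.* The characters of $\mathbb T$ are $e_m(z)=\exp\big(4\pi i\operatorname{Re}(mz/\sqrt{d_K})\big)$, for $m\in\mathcal O$. The sum of $e_m$ over $q^{-1}\mathcal O/\mathcal O$ is $|q|^2$ if $q\mid m$, and $0$ otherwise. Möbius inversion over nonzero ideals gives

$$\sum_{x\in\mathcal F_X}e_m(x)=\sum_{\substack{(k),(q):\ |kq|^2<X\\ q\mid m}}\mu(k)\,|q|^2.\tag{4}$$

For $m=0$, summing first over $q$ shows that (4) is asymptotic to a positive constant times $X^2\sum_{(k)}\mu(k)|k|^{-4}=X^2/\zeta_K(2)$. Thus $\#\mathcal F_X\asymp X^2$, and so $\rho\ll1$.

For $m\ne0$, each $q$ contributes $O(X)$ to (4). Hence $|\hat\rho(m)|\ll\tau(m)/X$, where $\tau$ counts ideal divisors. Since $\tau^2$ is at most the fourfold divisor function,

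$$\sum_{0<|m|\le X}\frac{\tau(m)^2}{|m|^2}\ll\Big(\sum_{0<|m|\le X}\frac1{|m|^2}\Big)^4\ll T^4.$$

Using Parseval's identity for the range $|m|>X$, we obtain

$$\sum_{m\ne0}\frac{|\hat\rho(m)|^2}{|m|^2}\ll\frac{T^4+\|\rho\|_2^2}{X^2}\ll\frac{T^4}{X^2}.$$

The last assertion now follows from Parseval's identity and the Cauchy–Schwarz inequality. ∎

**Proposition 6.** *Uniformly for $0<t\le\frac12$,*

$$\mathbb E_X\,e^{itS}=\exp\Big(-\sigma^2Tt^2\log\frac1t\Big)+O\Big(t\ell+\min\Big(t^2T,\frac1{\log(1/t)}\Big)\Big).$$

*Proof.* Let $x=a/c\in\mathcal F_X$ be reduced, and choose $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$. This element maps the point $(-d/c,X/|c|^2)$, whose second coordinate exceeds $1$, to $(x,1/X)$. By Lemma 2 and (A),

$$H(x,1/X)=\varphi(\gamma)-\operatorname{Im}(d/c)+O(1)=\operatorname{Im}x-S(x)+O(1).$$

Lemma 3 then gives

$$F(z,1/X)=e^{-itS(x)}+O\big(tY(z,1/X)\big)\tag{5}$$

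at $z=x$. If $|z-x|\le1/(2X)$, then $(z,1/X)$ is within hyperbolic distance $\frac12$ of $(x,1/X)$. By (3) and the Lipschitz property of $\log Y$, (5) therefore holds on the whole disc about $x$.

Put $y_1=T^3/X\le1$. We claim that

$$\begin{aligned}
\mathbb E_X\,e^{-itS}&=\int_{\mathbb T}F(z,1/X)\,\rho\,dz+O(t)\\
&=\int_{\mathbb T}F(z,y_1)\,\rho\,dz+O(t\ell)\\
&=A(T-3\ell)+O(t\ell)\\
&=A(T)+O(t\ell).
\end{aligned}$$

The four steps are justified as follows.

1. Average (5), using $\int Y\rho\,dz\ll\int Y\,dz\ll1$.
2. Integrate $|\partial_yF|\ll tY/y$ over $1/X\le y\le y_1$, and use the same bound.
3. Apply Lemma 5. By (3) and Lemma 1, $\|\partial_jF(\cdot,y_1)\|_2\ll t\sqrt T/y_1$, so this step costs $O(t/\sqrt T)$.
4. Use $A'\ll t$.

Now apply Lemma 4 and take complex conjugates. ∎

## 6. Proof of the Theorem

The fractions are $1/X$-separated, so only $O(X)$ of them lie on the boundary of the polygon $I_D$. Replacing $\mathbb P_X$ by the uniform measure on $\mathcal F_X$ therefore changes probabilities by $O(1/X)$. On $\mathcal F_X$, consider

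$$Z=\frac S{\sigma\sqrt{T\ell}}=\frac{\tilde{\mathfrak D}}{\kappa_D\sqrt{T\ell}}.$$

Let $\chi$ be its characteristic function, and put $\delta=\sup_v|\mathbb P(Z<v)-\Phi(v)|$. We must show that $\delta\asymp(\log\ell)/\ell$.

For $0<\theta\le\ell$, take $t=\theta/(\sigma\sqrt{T\ell})$. Then

$$\log\frac1t=\frac\ell2(1+\varepsilon),\qquad\varepsilon=\varepsilon(\theta)=\frac{\log\ell+2\log(\sigma/\theta)}\ell\ge-\frac12 .$$

Proposition 6 becomes

$$\chi(\theta)=e^{-(1+\varepsilon)\theta^2/2}+O\Big(\theta\sqrt{\ell/T}+\frac{\min(\theta^2,1)}\ell\Big).\tag{6}$$

**Upper bound.** The main term of (6) is $e^{-\theta^2/2}+O(|\varepsilon|\theta^2e^{-\theta^2/4})$. So (C) with $U=\ell$ gives

$$\delta\ll\frac1\ell+\int_0^\ell\Big(|\varepsilon(\theta)|\,\theta e^{-\theta^2/4}+\sqrt{\ell/T}+\frac{\min(\theta,1/\theta)}\ell\Big)d\theta\ll\frac{\log\ell}\ell .$$

This already proves the main theorem of [BM].

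**Lower bound.** Let $N$ be a standard normal variable. Integration by parts gives $|\mathbb Ee^{-Z^2/2}-\mathbb Ee^{-N^2/2}|\le2\delta$. On the other hand,

$$\mathbb Ee^{-Z^2/2}-\mathbb Ee^{-N^2/2}=\sqrt{\frac2\pi}\,\operatorname{Re}\int_0^\infty\big(\chi(\theta)-e^{-\theta^2/2}\big)e^{-\theta^2/2}\,d\theta .$$

The range $\theta>\ell$ and the error term in (6) contribute $O(1/\ell)$. The main term of (6) equals

$$\big(1-\tfrac12\varepsilon\theta^2\big)e^{-\theta^2/2}+O\big(\varepsilon^2\theta^4e^{-\theta^2/4}\big).$$

The difference of expectations is therefore

$$-\frac{\log\ell}{\ell}\cdot\frac1{\sqrt{2\pi}}\int_0^\infty\theta^2e^{-\theta^2}\,d\theta+O\Big(\frac1\ell\Big).$$

Hence $\delta\gg(\log\ell)/\ell$. ∎
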